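\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hE}{\widehat{E}}

\begin{document}
\title[Short proofs of realization theorems for AF-algebras]{Realizing
AF-algebras as graph algebras and Exel-Laca algebras: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katsura, Sims, and Tomforde
that an AF-algebra is the $C^*$-algebra of a row-finite graph with no
sinks exactly when it has no nonzero unital quotient. The proof shows
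that the graph can be taken to be a Bratteli diagram of the algebra
itself. The same method gives a short proof of their theorem that an
AF-algebra with no nonzero finite-dimensional quotient is an Exel-Laca
algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1972 Bratteli showed that an AF-algebra $A$ is determined by a
directed graph $E$ whose vertices are labeled by positive integers
\cite{Bra}. The later theory of graph $C^*$-algebras \cite{KPR}
attaches to $E$ a second AF-algebra $C^*(E)$, which ignores the labels.
Drinen \cite{Dri} proved that $A$ and $C^*(E)$ are Morita equivalent
for a suitable diagram, and Tyler \cite{Tyl} proved this for every
diagram. The two algebras need not be isomorphic, and so one is led to
ask which AF-algebras are graph $C^*$-algebras up to isomorphism.

For row-finite graphs with no sinks, Katsura, Sims, and Tomforde
answered this by proving the equivalence of (1) and (2) below
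\cite[Theorem~4.7]{KST}. Our aim is a simpler proof of their theorem.
Condition (3) comes out of the argument.

\begin{theorem*}
For an AF-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item No nonzero quotient of $A$ is unital.
\item $A \cong C^*(E)$ for some row-finite graph $E$ with no sinks.
\item $A \cong C^*(E)$ for some Bratteli diagram $(E,d)$ of $A$.
\end{enumerate}
\end{theorem*}

The proof in \cite{KST} first normalizes a Bratteli diagram through a
series of combinatorial lemmas. It then builds an ultragraph,
identifies its $C^*$-algebra with $A$, and converts the ultragraph into
a graph. Eilers, Katsura, Ruiz, and Tomforde later gave a proof without
ultragraphs \cite[Theorem~5.10]{EKRT}, and this is the simplest earlier
proof that we know. They start from the normalized diagram of
\cite{KST} and obtain the graph by attaching new vertices to
it.\footnote{We describe the details of their construction from memory.
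None of our proofs depends on it.}

Here we choose the finite-dimensional subalgebras of $A$ so that no
graph has to be built. Under condition (1), one can arrange that the
unit of each subalgebra has corank exactly one in every simple summand
of the next. The labels of the diagram then satisfy
\[
d_v = 1 + \sum_{r(e)=v} d_{s(e)}.
\]
This is also the recursion for the number of paths ending at $v$, so
$A$ and $C^*(E)$ have the same Bratteli diagram. For the converse, a
unital quotient of $C^*(E)$ kills all but finitely many vertex
projections, and the surviving vertices must support a cycle.

The ultragraphs of \cite{KST} also serve to show that an AF-algebra
with no nonzero finite-dimensional quotient is an Exel-Laca algebra
\cite[Theorem~4.5 and Corollary~4.6]{KST}. We recover this as well, by
collapsing a spanning tree in a Bratteli diagram.

Several ingredients come from earlier work. Matrix units indexed by
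paths are standard, and we use them as in \cite{KPR, Tyl}. Adjoining a
one-dimensional summand at each level is a device of Kumjian (see
\cite{Dri, Tyl}), who uses it to fill the whole gap between consecutive
units; we leave rank one unfilled. Spanning trees were used to present
corners of graph algebras by Crisp \cite{Cri}, following Szyma\'nski,
under finiteness assumptions that our trees need not satisfy. The rows
of our Exel-Laca matrix are sets that occur as ranges of ultraedges in
\cite{KST}.

We fix notation in \S\ref{sec:prelim} and prove three lemmas in
\S\ref{sec:lemmas}. The two realization theorems are proved in
\S\ref{sec:real}, and \S\ref{sec:summary} compares the proofs with the
earlier ones. The theorem above needs only Lemmas~\ref{lem:one}
and~\ref{lem:paths}.

\section{Preliminaries}\label{sec:prelim}

This section contains all the background that the two proofs use.

\subsection{Graph $C^*$-algebras}
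Graphs $E=(E^0,E^1,r,s)$ are countable. We write $vE^1=s^{-1}(v)$,
$E^1w=r^{-1}(w)$, and $vE^1w=vE^1\cap E^1w$. A \emph{path} is a vertex
or a sequence of edges $e_1\cdots e_k$ with $r(e_i)=s(e_{i+1})$. Such a
sequence is a \emph{cycle} if $r(e_k)=s(e_1)$. Two distinct edges are
\emph{parallel} if they have the same source and the same range.

Let $E$ be \emph{row-finite with no sinks}, meaning that
$0<|vE^1|<\infty$ for all $v$. Then $C^*(E)$ is the universal
$C^*$-algebra generated by mutually orthogonal projections $p_v$ and
partial isometries $s_e$ with mutually orthogonal ranges such that
\[
s_e^*s_e=p_{r(e)} \qquad\text{and}\qquad p_v=\sum_{e\in vE^1}s_es_e^*.
\]
The $p_v$ are nonzero, and their finite sums form an approximate
identity \cite[\S1]{KPR}. If $C^*(E)$ is AF, then $E$ has no cycles
\cite[Theorem~2.4]{KPR}.

\subsection{Exel-Laca algebras}
These were introduced in \cite{EL}, and we use the presentation in
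\cite{KST}. Let $M$ be a $\{0,1\}$-matrix over a countable set $I$ such
that each set $M(i):=\{j : M(i,j)=1\}$ is nonempty. Then $\OO_M$ is the
universal $C^*$-algebra generated by partial isometries $s_i$
($i\in I$), with commuting initial projections and mutually orthogonal
ranges, such that
\begin{gather}
s_i^*s_i\,s_js_j^*=M(i,j)\,s_js_j^*, \label{eq:EL1}\\
\prod_{x\in X}s_x^*s_x\prod_{y\in Y}(1-s_y^*s_y)=\sum_{j\in Z}s_js_j^*.
\label{eq:EL2}
\end{gather}
Relation \eqref{eq:EL2} is imposed whenever $X\neq\emptyset$ and $Y$
are finite subsets of $I$ for which
$Z:=\bigcap_{x\in X}M(x)\setminus\bigcup_{y\in Y}M(y)$ is finite. Two
cases with $Z=\emptyset$ show that
\begin{equation}\label{eq:EL3}
\begin{aligned}
M(i)\subseteq M(j) &\implies s_i^*s_i\le s_j^*s_j,\\
M(i)\cap M(j)=\emptyset &\implies s_i^*s_i\,s_j^*s_j=0.
\end{aligned}
\end{equation}
Each $s_i$ is nonzero, because the relations hold for the operators
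$\delta_x\mapsto M(i,x_1)\delta_{ix}$ on the $\ell^2$-space of the
sequences $x=x_1x_2\cdots$ with $M(x_k,x_{k+1})=1$ for all $k$.

\subsection{AF-algebras}
A \emph{chain} for a $C^*$-algebra $A$ is a sequence
$0=A_0\subseteq A_1\subseteq\cdots$ of finite-dimensional
$C^*$-subalgebras with dense union, and $A$ is \emph{AF} if it has a
chain. We write $1_n$ for the unit of $A_n$, and
$A_n\cong\bigoplus_{v\in V_n}M_{d_v}(\C)$, where $V_n=\emptyset$ if
$A_n=0$. A \emph{summand} always means a simple summand, and $d_v$ is
its \emph{size}.

The \emph{Bratteli diagram} $(E,d)$ of the chain has vertex set
$\bigsqcup_n V_n$. Its edges go from $V_n$ to $V_{n+1}$, and $|vE^1w|$
is the multiplicity of the summand $v$ in the summand $w$. The graph
$E$ is row-finite with no sinks. AF-algebras with a common Bratteli
diagram $(E,d)$ are isomorphic (\cite{Bra}; see also
\cite[Proposition~III.2.7]{Dav}).

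\begin{definition}
The \emph{defect} of $v\in V_n$ is
\[
\sigma_v:=d_v-\sum_{e\in E^1v}d_{s(e)},
\]
which is the rank of $1_n-1_{n-1}$ in the summand $v$. The \emph{rooted
diagram} $\hE$ consists of $E$, a new vertex $o$, and $\sigma_v$ edges
from $o$ to each $v\in E^0$.
\end{definition}

By induction on the level of $v$, there are exactly $d_v$ paths in
$\hE$ from $o$ to $v$.

\section{Some lemmas on Bratteli diagrams}\label{sec:lemmas}

The first two lemmas produce a good diagram for an AF-algebra. The
third recognizes the algebra from generators indexed by the edges.

\begin{lemma}\label{lem:one}
An AF-algebra $A$ with no nonzero unital quotient has a Bratteli
diagram in which every vertex has defect $1$.
\end{lemma}

\begin{proof}
Take any chain $(A_n)$. We claim that for each $n$ there is $m>n$ such
that $1_m-1_n$ is nonzero in every summand of $A_m$. If not, then for
every $m>n$ there is a $*$-homomorphism
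$\pi_m\colon A_m\to M_{k_m}(\C)$ with $k_m\ge1$ and $\pi_m(1_n)=1$. For
$a\in\bigcup_kA_k$ the element $\pi_m(a)$ is defined for all large $m$,
and $\|\pi_m(a)\|\le\|a\|$. Hence $a\mapsto(\pi_m(a))_m$ extends to a
$*$-homomorphism
\[
A\longrightarrow \prod_m M_{k_m}(\C)\Big/\bigoplus_m M_{k_m}(\C)
\]
sending $1_n$ to $1$. Its image is a nonzero unital quotient of $A$, a
contradiction.

Passing to a subsequence, we may therefore write
$1_n-1_{n-1}=a_n+b_n$ for all $n\ge1$, where $a_n$ and $b_n$ are
orthogonal projections in $A_n$ and $a_n$ has rank one in every
summand. Put $a_0=0$, $B_0=0$, and
\[
B_n:=A_{n-1}\oplus\C b_n \qquad (n\ge1).
\]
Since $A_{n-1}\subseteq B_n\subseteq A_n$, the $B_n$ form a chain for
$A$. The projection $1_{B_n}-1_{B_{n-1}}=a_{n-1}+b_n$ has rank one in
every summand of $B_n$.
\end{proof}

\begin{lemma}\label{lem:parallel}
An AF-algebra $A$ with no nonzero finite-dimensional quotient has a
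Bratteli diagram $(E,d)$ such that every $v\in E^0$ receives a pair of
parallel edges in $\hE$.
\end{lemma}

\begin{proof}
Take any chain $(A_n)$. We claim that for all $n$ and $N$ there is
$m>n$ such that $A_n$ lies in the sum of those summands of $A_m$ whose
size exceeds $N$. If not, then for every $m>n$ there is a
$*$-homomorphism $\pi_m\colon A_m\to M_N(\C)$ with $\|\pi_m(1_n)\|=1$.
The pointwise limit of the $\pi_m$ along a free ultrafilter extends to
a nonzero $*$-homomorphism $A\to M_N(\C)$, a contradiction.

Starting from $B_0=0$ and applying the claim repeatedly, we obtain a
chain $(B_k)$, with $A_{n_k}\subseteq B_k\subseteq A_{n_{k+1}}$ for
some $n_1<n_2<\cdots$, such that every summand of $B_k$ has size
greater than $1+\dim B_{k-1}$. In its rooted diagram, a vertex
$v\in V_k$ receiving no parallel edges would satisfy
$d_v\le 1+\sum_{u\in V_{k-1}}d_u\le1+\dim B_{k-1}$, which is
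impossible.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $(E,d)$ be a Bratteli diagram for $A$. Let $B$ be a $C^*$-algebra
generated by elements $t_e$ \textup{(}$e\in\hE^1$\textup{)}, and let
$q_v$ \textup{(}$v\in E^0$\textup{)} be nonzero projections in $B$.
Suppose that
\begin{itemize}
\item[(a)] $t_e^*t_f=\delta_{e,f}\,q_{r(e)}$ whenever $s(e)=s(f)$;
\item[(b)] $q_v=\sum_{e\in vE^1}t_et_e^*$ for every $v\in E^0$; and
\item[(c)] every $v\in E^0$ receives an edge $e\in\hE^1$ with
$t_e=q_v$.
\end{itemize}
Then $B\cong A$.
\end{lemma}

\begin{proof}
By (a) we have $t_eq_{r(e)}=t_e$, and by (b) we have $q_{s(e)}t_e=t_e$
when $s(e)\ne o$. Let $P_v$ be the set of the $d_v$ paths from $o$ to
$v$, and put $t_\mu=t_{e_1}\cdots t_{e_k}$ for $\mu=e_1\cdots e_k$. If
$\mu$ and $\nu$ run from $o$ to the same level $V_n$, then neither
properly extends the other, so (a) gives
$t_\mu^*t_\nu=\delta_{\mu,\nu}\,q_{r(\mu)}$. Hence the elements
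$t_\mu t_\nu^*$ with $\mu,\nu\in P_v$ and $v\in V_n$ are nonzero matrix
units spanning a subalgebra
$B_n\cong\bigoplus_{v\in V_n}M_{d_v}(\C)$. By (b),
\[
t_\mu t_\nu^*=\sum_{e\in vE^1}t_{\mu e}t_{\nu e}^*
\qquad(\mu,\nu\in P_v),
\]
so $B_n\subseteq B_{n+1}$ with multiplicities $|vE^1w|$. Thus
$\overline{\bigcup_nB_n}$ has Bratteli diagram $(E,d)$ and is
isomorphic to $A$.

It remains to see that each $t_e$ lies in some $B_n$. Following the
edges in (c) backwards from $v$ gives a path $\tau_v\in P_v$ with
$t_{\tau_v}=q_v$. Put $\mu=e$ if $s(e)=o$, and $\mu=\tau_{s(e)}e$
otherwise. Then $t_e=t_\mu t_{\tau_{r(e)}}^*$ is one of the matrix
units above.
\end{proof}

\section{Realizations}\label{sec:real}

\subsection{Realization as a graph $C^*$-algebra}

\begin{theorem}\label{thm:graph}
For an AF-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item No nonzero quotient of $A$ is unital.
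\item $A \cong C^*(E)$ for some row-finite graph $E$ with no sinks.
\item $A \cong C^*(E)$ for some Bratteli diagram $(E,d)$ of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and take $(E,d)$ from Lemma~\ref{lem:one}. In $C^*(E)$ put
$q_v=p_v$, put $t_e=s_e$ for $e\in E^1$, and put $t_e=p_v$ for the
unique edge $e$ from $o$ to $v$. Conditions (a) and (b) of
Lemma~\ref{lem:paths} are the defining relations of $C^*(E)$, and the
edges from $o$ give (c). So (3) holds. Clearly (3) implies (2).

Assume (2), and suppose that $\pi$ maps $C^*(E)$ onto a nonzero unital
$C^*$-algebra. The finite sums of the orthogonal projections $\pi(p_v)$
converge in norm to $1$, so $W:=\{v:\pi(p_v)\ne0\}$ is finite and
nonempty. If $v\in W$, then $p_v=\sum_{e\in vE^1}s_es_e^*$ shows that
$\pi(s_e)\neq0$ for some $e\in vE^1$, and then $r(e)\in W$. Thus every
vertex of the finite set $W$ emits an edge into $W$, and $E$ has a
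cycle. This is impossible because $C^*(E)$ is AF. So (1) holds.
\end{proof}

\subsection{Realization as an Exel-Laca algebra}

In the proof above, the edges from $o$ form a spanning tree of $\hE$,
and the remaining edges index the generating partial isometries. Other
spanning trees lead to Exel-Laca algebras.

\begin{theorem}\label{thm:EL}
Every AF-algebra $A$ with no nonzero finite-dimensional quotient is
isomorphic to an Exel-Laca algebra.
\end{theorem}

\begin{proof}
Take $(E,d)$ from Lemma~\ref{lem:parallel}. For each $v\in E^0$ choose
one member of a pair of parallel edges into $v$. The chosen edges form
a spanning tree $T$ of $\hE$ with root $o$. Put $I=\hE^1\setminus T$.
Every edge of $T$ is parallel to an edge of $I$, so each $v\in E^0$
both receives and emits an edge of $I$. For $v\in\hE^0$ let
\[
R_v:=\{f\in I:\text{some path in $T$, of length $\ge0$, runs from $v$
to $s(f)$}\}.
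\]
Since a path in $T$ is determined by its endpoints, we have a disjoint
union
\begin{equation}\label{eq:R}
R_v=(v\hE^1\cap I)\ \sqcup\bigsqcup_{e\in v\hE^1\cap T}R_{r(e)}.
\end{equation}
Define a matrix $M$ over $I$ by $M(e)=R_{r(e)}$. These sets are
nonempty.

For $v\in E^0$ let $q_v=s_e^*s_e\in\OO_M$, where $e\in I$ has range
$v$. This projection is nonzero, and by \eqref{eq:EL3} it does not
depend on $e$. Put $t_e=s_e$ for $e\in I$ and $t_e=q_{r(e)}$ for
$e\in T$. These elements generate $\OO_M$, satisfy condition (c) of
Lemma~\ref{lem:paths}, and have $t_e^*t_e=q_{r(e)}$.

For (a), let $e\ne f$ have the same source. If both lie in $I$, then
$t_e^*t_f=0$ by the definition of $\OO_M$. Otherwise $t_e^*t_f=0$
follows from the disjointness in \eqref{eq:R}, by \eqref{eq:EL1} if
just one lies in $T$ and by \eqref{eq:EL3} if both do.

For (b), let $v\in E^0$. Then \eqref{eq:EL2} and \eqref{eq:R} give
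\[
q_v\prod_{e\in vE^1\cap T}(1-q_{r(e)})=\sum_{f\in vE^1\cap I}s_fs_f^*.
\]
By \eqref{eq:EL3} the $q_{r(e)}$ here are mutually orthogonal
subprojections of $q_v$, so the left side equals
$q_v-\sum_{e\in vE^1\cap T}t_et_e^*$. This proves (b), and
Lemma~\ref{lem:paths} gives $\OO_M\cong A$.
\end{proof}

\begin{example}
For the unital chain $M_2(\C)\subseteq M_4(\C)\subseteq\cdots$, the
rooted diagram is
$o\rightrightarrows v_1\rightrightarrows v_2\rightrightarrows\cdots$.
The set $I$ contains one edge $f_i$ into each $v_i$, and
$R_{v_i}=\{f_j:j>i\}$. So the UHF algebra $M_{2^\infty}$ is $\OO_M$,
where $M(i,j)=1$ exactly when $j>i$.
\end{example}

\begin{remark}\label{rem:ultra}
Theorem~4.5 of \cite{KST} identifies $A$ with the $C^*$-algebra of the
particular ultragraph $\G$ of \cite[Definition~4.1]{KST}. This too
follows from Lemma~\ref{lem:paths}. In the notation of that definition,
$\Delta_v=|\hE^1v|$, so the injection $k_v$ extends to a numbering of
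$\hE^1v$ by $0,\dots,\Delta_v-1$. Let $T$ be the tree of edges numbered
$0$, and identify the vertex $v_k$ of $\G$ with the edge into $v$
numbered $k\ge1$. Then $G^0=I$ and $r_\G(e_{v_1})=R_v$. In $C^*(\G)$
put
\[
q_v=p_{R_v},\qquad t_e=q_{r(e)}\ \ (e\in T),\qquad
t_{v_k}=s_{e_{v_k}}\cdots s_{e_{v_1}}.
\]
The partial isometry $t_{v_k}$ has initial projection $q_v\neq 0$ and
range projection $p_{v_k}$, so \eqref{eq:R} gives (a) and (b), while
(c) is clear. The $t_e$ generate $C^*(\G)$ because
$s_{e_{v_1}}=t_{v_1}$ and $s_{e_{v_k}}=t_{v_k}t_{v_{k-1}}^*$ for
$k\ge2$. Hence $C^*(\G)\cong A$.
\end{remark}

\section{A summary of the simplifications}\label{sec:summary}

Table~\ref{tab:compare} lists the steps of the proofs in \cite{KST} and
what takes their place here.

\begin{table}[htp]
\small
\begin{tabular}{|p{0.22\textwidth}|p{0.37\textwidth}|p{0.27\textwidth}|}
\hline
Step & In \cite{KST} & Here \\ \hline
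Diagram when there is no unital quotient &
Lemmas 3.1--3.5, using hereditary sets and infinite paths &
Lemma~\ref{lem:one} \\ \hline
Finding the graph &
Definition 4.1, Lemma 4.2, and passage from an ultragraph to a graph &
The diagram itself \\ \hline
The isomorphism &
Lemma 3.6 and the induction in Theorem 4.5 &
Lemma~\ref{lem:paths} \\ \hline
The converse &
Condition (K), the classification of ideals, and quotient graphs &
A cycle in the finite set $W$ \\ \hline
Diagram for the Exel-Laca theorem &
Lemmas 3.1--3.3 &
Lemma~\ref{lem:parallel} \\ \hline
\end{tabular}
\medskip
\caption{The two arguments compared}\label{tab:compare}
\end{table}

The passage through ultragraphs was already removed from the graph
theorem in \cite{EKRT}. The further saving here comes from
Lemma~\ref{lem:one}, which replaces both the combinatorial
normalization of the diagram and the construction of a graph from it,
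and from a converse that needs no ideal theory. In addition,
Lemma~\ref{lem:paths} handles the graph, Exel-Laca, and ultragraph
realizations at once. Neither proof uses $K$-theory or a uniqueness
theorem for graph or Exel-Laca algebras.

\end{document}
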